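\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Fn}{\mathcal{F}_n(H)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Counting hypergraphs whose extremal numbers are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferber, McKinley, and Samotij proved that if $\ex(n,H)=O(n^\alpha)$, with $\alpha$ larger than the exponent given by the deletion method, then there are $2^{O(n^\alpha)}$ $H$-free $r$-uniform hypergraphs on $n$ vertices. We strengthen this in two ways. First, we obtain an explicit constant in the exponent. It is logarithmic in the number of edges of $H$, and it tends to the best possible value as $\alpha\to r$. Second, for a class of hypergraphs that includes the expansions of all complete tripartite graphs, we prove the bound $2^{O(\ex(n,H))}$ for \emph{every} $n$, with no assumption on the extremal number. The corresponding question of Erd\H{o}s for general bipartite graphs remains open.
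\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is an $r$-uniform hypergraph (an \emph{$r$-graph}) with $r\ge2$, at least two edges, and no isolated vertices. Let $\Fn$ be the family of $H$-free $r$-graphs on $[n]$ and let $\ex(n,H)$ be the largest number of edges in a member of $\Fn$. It is easy to see that $\log_2|\Fn|$ lies between $\ex(n,H)$ and $O(\ex(n,H)\log n)$. If $H$ is not $r$-partite, then the lower bound is asymptotically correct, as shown by Erd\H{o}s, Frankl, and R\"odl~\cite{EFR} for graphs and by Nagle, R\"odl, and Schacht~\cite{NRS} in general. For $r$-partite $H$, even the order of magnitude is unclear.

\begin{question}\label{q}
For which $H$ is there a constant $C$ such that $|\Fn|\le 2^{C\cdot\ex(n,H)}$ for all $n$?
\end{question}

Erd\H{o}s asked whether every graph containing a cycle has this property, and Kleitman and Winston~\cite{KW} showed that $C_4$ does. The general results are stated in terms of
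\[
m_r(H)=\max\left\{\frac{e_F-1}{v_F-r}: F\subseteq H,\ v_F>r\right\}\qquad\text{and}\qquad\beta=\beta(H)=r-\frac1{m_r(H)}.
\]
The deletion method gives $\ex(n,H)=\Omega(n^\beta)$. Ferber, McKinley, and Samotij~\cite{FMS} proved that if $\ex(n,H)\le An^\alpha$ for some $\alpha>\beta$ and all $n$, then $|\Fn|\le 2^{Cn^\alpha}$ for an unspecified $C=C(\alpha,A,H)$. For graphs containing a cycle, the condition $\alpha>\beta$ is automatic~\cite{BK}. They also proved that if $\ex(n,H)\ge\varepsilon n^{\beta+\varepsilon}$ for all $n$, then the inequality in Question~\ref{q} holds for infinitely many $n$. Jiang and Longbrake~\cite{JL1} recovered both statements from a stronger supersaturation theorem.

Sharp constants are known for some particular $H$. Yang~\cite{Y1,Y2} determined them for $K_{2,t}$ and $K_{3,3}$, Jiang and Longbrake~\cite{JL2} for a family of hypertrees, and Balogh, Garcia, and Methuku~\cite{BGM} for all linear cycles of uniformity at least three. In each of these cases the extremal number is known asymptotically.

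Our first result makes the general theorem explicit. Logarithms without a base are natural. For $\beta<\alpha<r$, define
\begin{equation}\label{eq:Lambda}
\rho=\frac{r-\alpha}{\alpha-\beta}\qquad\text{and}\qquad \Lambda=1+40\rho\log\frac{e_H(1+\rho)^2}{\rho}.
\end{equation}

\begin{thm}\label{thm:explicit}
Let $\beta<\alpha<r$ and $A>0$. If $\ex(n,H)\le(A+o(1))n^\alpha$, then
\[
\log_2|\Fn|\le(\Lambda+o(1))\cdot An^\alpha.
\]
If $\ex(n,H)\le An^\alpha$ for all $n$, then $\log_2|\Fn|\le\frac{r^r}{r!}\cdot\Lambda\cdot An^\alpha$ for all $n$.
\end{thm}

Note that $\Lambda\to1$ as $\alpha\to r$, in agreement with~\cite{EFR,NRS}. In the second assertion, the dependence on large $\rho$ is optimal up to the logarithm (see Section~\ref{sec:remarks}). That assertion also allows $H$ to grow with $n$. For instance, the bound $\ex(n,C_{2k})\le100kn^{1+1/k}$ of Bondy and Simonovits~\cite{BS} corresponds to $\rho=2k-1$. Hence, for all $n$ and all $k\ge2$, there are at most $\exp(Ck^2\log k\cdot n^{1+1/k})$ graphs on $[n]$ without $C_{2k}$, where $C$ is absolute.

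The same constant works at a positive proportion of all scales when no upper bound on $\ex(n,H)$ is given. The \emph{lower} and \emph{upper logarithmic densities} of a set $\mathcal N$ of positive integers are the $\liminf$ and $\limsup$ of $\frac1{\log n}\sum_{k\in\mathcal N,\,k\le n}\frac1k$.

\begin{thm}\label{thm:density}
Let $\alpha_*=\liminf\frac{\log\ex(n,H)}{\log n}$ and suppose that $\beta<\alpha<\alpha_*$. The set of $n$ with
\[
\log_2|\Fn|\le\Lambda\cdot\ex(n,H)
\]
has lower logarithmic density at least $(\alpha_*-\alpha)/(r-\alpha)$. The same holds with $\limsup$ and upper logarithmic density.
\end{thm}

Our last theorem settles Question~\ref{q} for all $n$ under hypotheses that involve only $H$ and can be checked in finite time. For an integer $k$ with $2\le k<r$, call three distinct edges a \emph{$k$-triple} if they cover at most $3r-2k+1$ vertices. We say that $H$ is \emph{$k$-linked} if, for every partition of $E(H)$ into two nonempty sets, some $k$-triple meets both. A \emph{homomorphism} between $r$-graphs is a map of vertices that sends every edge onto an edge. The images of the edges of $H$ form a \emph{homomorphic image} of $H$.

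\begin{thm}\label{thm:all}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is $k$-linked for some $k>\beta$;
\item[(b)] $\beta$ is not an integer, and every $r$-partite homomorphic image $Q$ of $H$ with at least two edges satisfies $m_r(Q)\ge m_r(H)$.
\end{enumerate}
Then there is a constant $C=C(H)$ such that $|\Fn|\le2^{C\cdot\ex(n,H)}$ for all $n$.
\end{thm}

The \emph{expansion} $F^{(r)}$ of a graph $F$ is obtained by adding $r-2$ new vertices to each edge, different edges receiving disjoint sets. Call a graph with a triangle and no isolated vertices \emph{triangle-connected} if any two of its edges are joined by a sequence of triangles in which consecutive triangles share an edge. Examples are wheels, triangulations of surfaces, and complete multipartite graphs with at least three parts.

\begin{cor}\label{cor}
If $F$ is triangle-connected, $r\ge3$, and $H=F^{(r)}$, then $|\Fn|=2^{\Theta(\ex(n,H))}$.
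\end{cor}

The order of magnitude of $\ex(n,F^{(r)})$ is not known in general, for example for $K_{s,s,s}^{(3)}$ with $s$ large; see~\cite{G,MV}. As far as we know, Question~\ref{q} had previously been answered only for $H$ whose extremal number is known up to a constant factor.

We outline the method in Section~\ref{sec:discussion}. Sections~\ref{sec:containers} and~\ref{sec:counting} contain a container lemma and our main technical result, Theorem~\ref{thm:tech}. Theorems~\ref{thm:explicit} and~\ref{thm:density} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:all} in Section~\ref{sec:products}. Section~\ref{sec:remarks} describes what remains open.

\section{Discussion}\label{sec:discussion}

Like~\cite{FMS}, we combine hypergraph containers~\cite{BMS,ST} with averaging over random vertex subsets, an idea of Erd\H{o}s and Simonovits~\cite{ES}. Unlike~\cite{FMS,JL1,MS}, we prove no balanced supersaturation statement. Instead, each container comes with a light \emph{cover} of its copies of $H$. A random induced subgraph of the container contains few members of this cover, so it can be made $H$-free by deleting a small fraction of its edges. This bounds the size of the container directly, and the loss is a factor close to one.

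Containers with covers are due to Campos and Samotij~\cite{CS}, and our fingerprints are produced by their hard-core algorithm. We extract the cover by counting minimal fragments, in the spirit of Park and Pham~\cite{PP}. This gives a short proof with linear, rather than quadratic, dependence on the uniformity. The recent preprint~\cite{CPP} also combines these two methods, and we claim no priority for Lemma~\ref{lem:containers}. Selecting the $n$ at which a normalized extremal function is largest, as we do for Theorem~\ref{thm:density}, goes back to~\cite{BLS,FMS}.

The obstacle to a bound for all $n$ is that $\ex(n,H)$ might grow slowly over long ranges. For Theorem~\ref{thm:all}, we exclude this without estimating $\ex(n,H)$. We multiply an unknown extremal hypergraph by powers of a fixed hypergraph that admits only trivial homomorphisms from $H$. In case~(a), this fixed hypergraph is of Ruzsa--Szemer\'edi type. In case~(b), it beats the deletion bound only by a large constant factor, which taking powers turns into a polynomial one. Tensor powers were used to beat the deletion bound by Conlon, Lee, and Sidorenko~\cite{CLS}; here they serve to make the growth regular. Once this is done, one may conclude using either Theorem~\ref{thm:tech} or~\cite[Theorem~13]{FMS}.

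\section{A container lemma}\label{sec:containers}

Let $\cH$ be a hypergraph and let $W\subseteq V(\cH)$. A \emph{cover of $W$} is a family $\cG$ of nonempty subsets of $W$, each contained in an edge of $\cH$, such that every edge of $\cH$ lying in $W$ contains a member of $\cG$.

\begin{lemma}\label{lem:containers}
Let $\cH$ be a hypergraph on a finite set $V$ whose edges are nonempty and have size at most $\ell$. Let $\tau>0$ and $\delta\in(0,1)$. One can assign to every independent set $G$ a fingerprint $S\subseteq G$ and a container $W\subseteq V\setminus S$, the latter depending only on $S$, so that
\begin{enumerate}
\item[(i)] $G\subseteq S\cup W$ and $|S|\le3\ell\tau|V|/\delta$;
\item[(ii)] $W$ has a cover $\cG$ with $\sum_{T\in\cG}\tau^{|T|-1}\le\delta|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\ell\tau$. For disjoint $S,W\subseteq V$ with $S$ independent, let $\cI(S,W)$ be the family of all $I\subseteq W$ such that $S\cup I$ is independent. Put $Z(S,W)=\sum_{I\in\cI(S,W)}\lambda^{|I|}$ and give each $I\in\cI(S,W)$ the probability $P(I)=\lambda^{|I|}/Z(S,W)$. Say that $I$ \emph{blocks} $v\in W$ if $I\cup\{v\}\notin\cI(S,W)$, and let $b(v)$ be the probability that $v$ is blocked. The sets that do not block $v$ come in pairs $I,\,I\cup\{v\}$. Thus, if $S\cup\{v\}$ is independent,
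\begin{equation}\label{eq:Z}
(1+\lambda)\,Z(S\cup\{v\},W\setminus\{v\})=(1-b(v))\,Z(S,W).
\end{equation}

Fix an ordering of $V$ and start with $S=\emptyset$ and $W=V$. While some $v\in W$ has $b(v)>\delta/3$, remove the first such $v$ from $W$, and add it to $S$ if $v\in G$. At the end, $S\subseteq G\subseteq S\cup W$. The procedure makes the same moves on input $S$ as on input $G$, so $S$ determines $W$. The quantity $Z(S,W)$ starts at no more than $e^{\lambda|V|}$, never increases, and is always at least one. By~\eqref{eq:Z}, it is multiplied by at most $e^{-\delta/3}$ whenever $S$ grows. This proves~(i).

Now fix the final $S$ and $W$, write $\cI=\cI(S,W)$, and recall that $b(v)\le\delta/3$ for all $v\in W$. For $I\in\cI$, let $\cG_I$ consist of the minimal sets $T\subseteq W\setminus I$ with $I\cup T\notin\cI$. By minimality, each $T\in\cG_I$ is contained in every edge that lies in $S\cup I\cup T$. If $E\subseteq W$ is an edge, then $E\setminus I$ contains a member of $\cG_I$. Therefore $\cG_I$ is a cover of $W$.

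Whenever $J\in\cI$ blocks $v$, fix an edge $E(J,v)\subseteq S\cup J\cup\{v\}$; it necessarily contains $v$. Given $I\in\cI$, $T\in\cG_I$, and $v\in T$, let $J=I\cup(T\setminus\{v\})$. Then $J\in\cI$, the set $J$ blocks $v$, and $T\subseteq E(J,v)$. Moreover, $(J,v,T)$ determines $I$, and
\[
P(I)\,\tau^{|T|-1}=P(J)\,\ell^{-(|T|-1)}.
\]
Summing first over the sets $T$ with $v\in T\subseteq E(J,v)$, we obtain
\[
\sum_{I\in\cI}P(I)\sum_{T\in\cG_I}|T|\,\tau^{|T|-1}\le\Big(1+\frac1\ell\Big)^{\ell-1}\sum_{v\in W}b(v)\le\delta|W|.
\]
Hence some $\cG_I$ satisfies~(ii).
\end{proof}

\section{Sampling and counting}\label{sec:counting}

From now on, we write $\ell=e_H$, $m=m_r(H)$, and $N=\binom nr$, and identify $r$-graphs with their edge sets. Since two edges cover at most $2r$ vertices, $m\ge1/r$. For $s\ge r$, let $\pi(s)=\ex(s,H)/\binom sr$. By averaging, $\pi$ is nonincreasing. Covers are taken with respect to the hypergraph whose edges are the copies of $H$.

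\begin{lemma}\label{lem:sampling}
Let $n>r$, let $r\le s\le n$, and let $\tau\ge\big(\frac{s-r}{n-r}\big)^{1/m}$. If $W\subseteq K_n^{(r)}$ has a cover $\cG$ with $\sum_{T\in\cG}\tau^{|T|-1}\le\delta|W|$, then $(1-\delta)|W|\le\pi(s)N$.
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random $s$-subset of $[n]$. A given edge lies in $U$ with probability $w=\binom sr/N$. Suppose that $T\in\cG$ spans $v$ vertices. As $T$ is part of a copy of $H$, we have $v-r\ge(|T|-1)/m$. So all of $T$ lies in $U$ with probability at most
\[
w\Big(\frac{s-r}{n-r}\Big)^{v-r}\le w\,\tau^{|T|-1}.
\]
Delete from $W[U]$ one edge of each such $T$. What remains is $H$-free and has at least $w(1-\delta)|W|$ edges in expectation. Thus $w(1-\delta)|W|\le\ex(s,H)$.
\end{proof}

\begin{thm}\label{thm:tech}
Let $\beta<\alpha<r$ and $n\ge r$, and let $\Lambda$ be as in~\eqref{eq:Lambda}. Suppose that
\begin{equation}\label{eq:hyp}
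\pi(s)N\le M\cdot\Big(\frac ns\Big)^{r-\alpha}\qquad\text{for all }r\le s\le n.
\end{equation}
Then $\log_2|\Fn|\le\Lambda M$.
\end{thm}

\begin{proof}
Taking $s=n$ shows that $\ex(n,H)\le M$. The case $n=r$ is trivial, so let $n>r$. Define
\[
\theta=\frac{(1+\rho)^2}\rho\ge4,\qquad\delta=\frac{\rho}{2(1+\rho)},\qquad y=\Big(\frac{36\ell(1+\rho)^2}{\delta^2}\Big)^2=(144\ell\theta^2)^2,
\]
and, for integers $j\ge0$,
\[
y_j=y^{(1+1/(2\rho))^j},\qquad\tau_j=3y_j^{-2\rho-2},\qquad E_j=\frac{y_j^{2\rho}M}{1-\delta}.
\]

We claim that every container $W\subseteq K_n^{(r)}$ produced by Lemma~\ref{lem:containers} with parameters $\tau_j$ and $\delta$ has at most $E_j$ edges. Let $x=ny_j^{-2\rho/(r-\alpha)}$ and $s=\max\{r,\lceil x\rceil\}\le n$. By~\eqref{eq:hyp}, we have $\pi(s)N\le y_j^{2\rho}M$. Further, $\frac{s-r}{n-r}\le\frac x{n-1}$ and $\frac1{m(r-\alpha)}=1+\frac1\rho$. As $1/m\le r\le n-1$, it follows that
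\[
\Big(\frac{s-r}{n-r}\Big)^{1/m}\le\Big(\frac n{n-1}\Big)^{r}\Big(\frac xn\Big)^{1/m}\le e\,y_j^{-2\rho-2}\le\tau_j.
\]
The claim now follows from Lemma~\ref{lem:sampling}.

Choose $J$ with $E_J\ge N$, let $W_J=K_n^{(r)}$, and let $G\in\Fn$. For $j=J-1,\dots,0$ in turn, apply Lemma~\ref{lem:containers}, with parameters $\tau_j$ and $\delta$, to the hypergraph of copies of $H$ in $W_{j+1}$ and its independent set $G\cap W_{j+1}$. We get a fingerprint $S_j$ and a container $W_j$ with $|W_j|\le E_j$. Then
\[
G=S_{J-1}\cup\dots\cup S_0\cup(G\cap W_0),
\]
and each $W_j$ is determined by $S_{J-1},\dots,S_j$. To count the possibilities, we use that a set of size at most $E$ has at most $(eE/b)^b$ subsets of size at most $b$, for all real $0<b\le E$.

Since $E_{j+1}=y_j^{2\rho+1}M/(1-\delta)$ and $\delta\le1/2$, the size of $S_j$ is at most
\[
b_j:=\frac{3\ell\tau_jE_{j+1}}\delta\le\frac{18\ell M}{\delta y_j}.
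\]
Also $E_{j+1}/b_j=\delta y_j^{2\rho+2}/(9\ell)$ lies between $1$ and $y_j^{2\rho+2}/e$. So, given $W_{j+1}$, the logarithm of the number of choices for $S_j$ is at most
\[
b_j(2\rho+2)\log y_j\le\frac{36\ell(1+\rho)M}{\delta\sqrt{y_j}}.
\]
We have $y_j\ge y^{1+j/(2\rho)}$ and $\log y\ge4$, whence
\[
\sum_{j\ge0}y_j^{-1/2}\le y^{-1/2}\sum_{j\ge0}e^{-j/\rho}\le(1+\rho)\,y^{-1/2}.
\]
By the choice of $y$, there are at most $e^{\delta M}$ sequences of fingerprints.

Finally, let $\kappa=y^{2\rho}/(1-\delta)$. As $|W_0|\le\kappa M$ and $|G|\le M$, there are at most $\min\{2^{\kappa M},(e\kappa)^M\}$ choices for $G\cap W_0$. Using the first bound when $\kappa\le2$ and the second otherwise, we see that this is at most $2^{(1+2.1\log\kappa)M}$. Since $\delta\le\rho/2$, we have $\log\kappa\le2\rho\log y+\rho$, and therefore
\[
\log_2|\Fn|\le(1+3\rho+4.2\rho\log y)M.
\]
Put $L=\log(\ell\theta)\ge\log8$. Then $\log y\le2\log72+4L\le8.2L$ and $3\le1.5L$, so the right-hand side is at most $(1+40\rho L)M=\Lambda M$.
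\end{proof}

\section{Proofs of Theorems \ref{thm:explicit} and \ref{thm:density}}\label{sec:proofs}

Write $(s)_r=s(s-1)\cdots(s-r+1)$. For all $r\le s\le n$,
\begin{equation}\label{eq:convert}
\pi(s)N\le\frac{s^r}{(s)_r}\Big(\frac ns\Big)^r\ex(s,H)\le\frac{r^r}{r!}\Big(\frac ns\Big)^r\ex(s,H).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The second assertion follows from~\eqref{eq:convert} and Theorem~\ref{thm:tech} with $M=\frac{r^r}{r!}An^\alpha$. For the first, fix $\varepsilon>0$ and $\alpha'\in(\beta,\alpha)$, and let $M=(A+\varepsilon)n^\alpha$. By the first inequality in~\eqref{eq:convert}, there is an $s_0$ such that
\[
\pi(s)N\le M(n/s)^{r-\alpha}\le M(n/s)^{r-\alpha'}\qquad\text{for }s_0\le s\le n.
\]
For $s<s_0$ and large $n$, we have $M(n/s)^{r-\alpha'}\ge N\ge\pi(s)N$. So Theorem~\ref{thm:tech} applies with $\alpha'$ in place of $\alpha$ for all large $n$. Let $\varepsilon\to0$ and $\alpha'\to\alpha$.
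\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\Phi(n)=\pi(n)n^{r-\alpha}=\Theta(\ex(n,H)/n^\alpha)$, and call $n$ a \emph{record} if $\Phi(n)\ge\Phi(s)$ for all $r\le s\le n$. If $n$ is a record, then~\eqref{eq:hyp} holds with $M=\ex(n,H)$, and Theorem~\ref{thm:tech} gives the desired inequality.

The running maximum of $\Phi$ increases only at records. As $\pi$ is nonincreasing, at a record $k>r$ it increases by a factor of at most $(k/(k-1))^{r-\alpha}$. Therefore
\[
\log\ex(n,H)-\alpha\log n\le(r-\alpha)\sum_{\text{records }k\le n}\frac1k+O(1).
\]
Dividing by $(r-\alpha)\log n$ gives both assertions.
\end{proof}

\section{Proofs of Theorem \ref{thm:all} and Corollary \ref{cor}}\label{sec:products}

Call an $r$-partite $r$-graph $K$ \emph{$H$-rigid} if every homomorphism from $H$ to $K$ sends all edges of $H$ to the same edge. Let $z(t)$ be the largest number of edges in an $H$-rigid $r$-graph whose parts have size at most $t$, and define
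\[
\gamma(H)=\sup_{t\ge2}\frac{\log z(t)}{\log t}\le r.
\]
We shall repeatedly use that every $r$-graph has an $r$-partite subgraph with at least an $r!/r^r$ fraction of its edges.

\begin{proposition}\label{prop:growth}
For every $0<\alpha<\gamma(H)$, there is a $c>0$ such that
\[
\ex(n,H)\ge c\,(n/s)^\alpha\,\ex(s,H)\qquad\text{for all }n\ge s\ge r.
\]
Consequently, if $\gamma(H)>\beta$, then $|\Fn|\le2^{C\cdot\ex(n,H)}$ for some $C=C(H)$ and all $n$.
\end{proposition}

\begin{proof}
Let $G$ and $K$ be $r$-partite, with parts $X_1,\dots,X_r$ and $Y_1,\dots,Y_r$. The product $G\times K$ has parts $X_i\times Y_i$. It has one edge $\{(x_i,y_i):i\in[r]\}$ for each edge $(x_1,\dots,x_r)$ of $G$ and each edge $(y_1,\dots,y_r)$ of $K$.

If $G$ is $H$-free and $K$ is $H$-rigid, then $G\times K$ is $H$-free. Indeed, the projection to $K$ is a homomorphism, so all edges of a copy of $H$ in $G\times K$ would project to one edge $(y_1,\dots,y_r)$. The copy would then lie in $\bigcup_iX_i\times\{y_i\}$, which induces a copy of $G$.

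Choose $t\ge2$ and an $H$-rigid $K$ with parts of size at most $t$ and at least $t^\alpha$ edges. Let $G$ be an $r$-partite $H$-free $r$-graph with $s$ vertices and at least $\frac{r!}{r^r}\ex(s,H)$ edges. Let $j$ be the largest integer with $t^js\le n$. Multiplying $G$ by $K$ a total of $j$ times shows that
\[
\ex(n,H)\ge\frac{r!}{r^r}\,t^{j\alpha}\,\ex(s,H)\ge\frac{r!}{r^rt^\alpha}\Big(\frac ns\Big)^\alpha\ex(s,H).
\]
If $\gamma(H)>\beta$, take $\alpha$ strictly between them. By~\eqref{eq:convert}, condition~\eqref{eq:hyp} then holds with $M=\frac{r^r}{c\,r!}\ex(n,H)$, and Theorem~\ref{thm:tech} applies.
\end{proof}

It remains to show that $\gamma(H)>\beta$ in both cases of Theorem~\ref{thm:all}. We need two known results. The first extends the construction of Ruzsa and Szemer\'edi~\cite{RS}. The second is a special case of a nonuniform version of the theorems of~\cite{AKPSS,DLR}.

\begin{thm}[Alon and Shapira~\cite{AS}]\label{thm:AS}
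For fixed $2\le k<r$, there are $r$-graphs with $t$ vertices and $t^{k-o(1)}$ edges in which no three edges cover at most $3r-2k+1$ vertices.
\end{thm}

\begin{thm}[Lee and Lefmann~\cite{LL}]\label{thm:LL}
For every $\ell\ge3$ there is a $c_\ell>0$ with the following property. Let $D\ge3$, and let $\cH$ be a hypergraph on a set $V$ whose edges have sizes between $3$ and $\ell$ and pairwise share at most one vertex. If $\cH$ has at most $D^{i-1}|V|/i$ edges of size $i$ for each $i$, then it has an independent set of size at least $c_\ell|V|(\log D)^{1/(\ell-1)}/D$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
In an $r$-graph given by Theorem~\ref{thm:AS}, each edge shares $k$ or more vertices with at most one other edge, since otherwise three edges would cover at most $3r-2k$ vertices. Delete at most half of the edges and pass to an $r$-partite subgraph. This yields an $r$-graph $K$ with $t^{k-o(1)}$ edges, no $k$-triple, and no two edges sharing $k$ vertices. We show that $K$ is $H$-rigid, so that $\gamma(H)\ge k>\beta$.

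Let $\varphi$ be a homomorphism from $H$ to $K$ and let $e_1,e_2,e_3$ be a $k$-triple of $H$. As $K$ has no $k$-triple, two of their images coincide, say $\varphi(e_1)=\varphi(e_2)$. The definition of $\beta$ gives $|e_1\cap e_2|\le\beta<k$, so $|e_1\cup e_2|\ge2r-k+1$. Hence at least $k$ vertices of $e_3$ lie in $e_1\cup e_2$. Since $\varphi$ is injective on $e_3$, the edges $\varphi(e_3)$ and $\varphi(e_1)$ share at least $k$ vertices, and so they are equal. Thus all edges of any $k$-triple have the same image. As $H$ is $k$-linked, all edges of $H$ have the same image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Since $\beta$ is not an integer, $\beta>0$ and $\ell\ge3$. For an $r$-graph $F$ without isolated vertices, let $\xi(F)=v_F-r-(e_F-1)/m$. By assumption, each $r$-partite homomorphic image of $H$ with at least two edges has a subgraph $F$ with $e_F\ge2$ and $\xi(F)\le0$. Choose one with as few edges as possible and call it a \emph{pattern}. There are finitely many patterns, and an $r$-partite $r$-graph containing none of them is $H$-rigid. Call a pattern \emph{critical} if $\xi(F)=0$. A critical pattern has at least three edges, as otherwise $\beta=2r-v_F$ would be an integer.

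Let $\mu$ be a large constant, let $t\to\infty$, and consider the binomial random $r$-graph on $t$ vertices with edge probability $\mu t^{-1/m}$. With high probability, it has $(1+o(1))\mu t^\beta/r!$ edges. The expected number of copies of any $F$ is at most $\mu^{e_F}t^{\beta+\xi(F)}$, which is $o(t^\beta)$ when $\xi(F)<0$.

This applies to the noncritical patterns. It also applies to the union of two distinct copies $F,F'$ of critical patterns that share at least two edges. Indeed, their common edges form a proper subgraph $F''$ of at least one of them, so $\xi(F'')>0$ by minimality, and
\[
\xi(F\cup F')\le\xi(F)+\xi(F')-\xi(F'')<0.
\]

Use Markov's inequality, and delete one edge from each noncritical pattern and each such union. We obtain an $r$-graph with at least $\mu t^\beta/(2r!)$ edges and no noncritical pattern. In it, copies of critical patterns pairwise share at most one edge, and at most $B\mu^it^\beta$ of them have $i$ edges, where $B=B(H)$. Apply Theorem~\ref{thm:LL} to the hypergraph of these copies, with $D=B'\mu$ for a suitable $B'=B'(H)$, and then pass to an $r$-partite subgraph. This gives
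\[
z(t)\ge c\,t^\beta(\log\mu)^{1/(\ell-1)}
\]
for all large $t$, where $c>0$ depends only on $H$. If $\mu$ is large enough, then $z(t)>t^\beta$, so $\gamma(H)>\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The expansion of a triangle covers $3r-3$ vertices, so $F^{(r)}$ is $2$-linked. If $j\ge2$ edges of $F$ span $u\ge3$ vertices, then their expansion has $r+(r-2)(j-1)+(u-2)$ vertices. Hence $1/m>r-2$, that is, $\beta<2$, and Theorem~\ref{thm:all}(a) applies.
\end{proof}

We end the section with an example that satisfies (b) but not (a). Let $r\ge5$ be odd. Let $H$ have vertices $x_{ab}=x_{ba}$ for $a,b\in\mathbb Z_r$, and the $r$ edges $\{x_{ab}:b\in\mathbb Z_r\}$. Colouring $x_{ab}$ with $a+b$ shows that $H$ is $r$-partite. Any $j$ edges cover $jr-\binom j2$ vertices, so $m=2/r$ and $\beta=r/2$, and there are no $k$-triples with $k\ge3$.

Let $Q$ be a homomorphic image of $H$. For $f\in E(Q)$, let $w_f$ be the number of edges mapped to $f$, and let $a_{x,f}$ be the number of these that contain $x$. Writing $d_x\in\{1,2\}$ for the degree of $x$, we have $\sum_xa_{x,f}^2/d_x=w_f(r+w_f)/2$, and so
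\[
\sum_{x}\sum_f\frac{a_{x,f}^2}{d_xw_f}=\frac{r(e_Q+1)}2.
\]
Fix $u\in V(Q)$. We have $\sum_{x\mapsto u}a_{x,f}=w_f$ for each $f\ni u$, and $\sum_{x\mapsto u}d_x=\sum_{f\ni u}w_f$. By the Cauchy--Schwarz inequality, the vertices $x$ mapped to $u$ contribute at least one to the double sum. Thus $v_Q-r\le(e_Q-1)r/2$, which gives $m_r(Q)\ge m$ whenever $e_Q\ge2$.

\section{Concluding remarks}\label{sec:remarks}

A factor of order $\rho$ is necessary in the second assertion of Theorem~\ref{thm:explicit}. Let $H$ be the path with two edges, so that $\beta=1$, and take $A=1/2$ and $\alpha=1+\varepsilon$ with $\varepsilon$ small. For even $n$ close to $e^{1/\varepsilon}$, counting perfect matchings gives $\log|\Fn|=\Omega(n\log n)=\Omega(\rho An^\alpha)$. We do not know whether the logarithm in~\eqref{eq:Lambda}, and with it the dependence on $e_H$, can be removed for large $\rho$.

We have not answered Erd\H{o}s's question for graphs, and Proposition~\ref{prop:growth} cannot do so. A bipartite graph $H$ with a cycle maps onto the path with two edges, so every $H$-rigid graph is a matching and $\gamma(H)=1<\beta$.

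Some new information on extremal numbers appears to be unavoidable there. As in the construction of Morris and Saxton~\cite{MS}, take an extremal $K_{s,t}$-free graph on $n$ vertices, replace each vertex by $k$ copies, and replace each edge by an arbitrary perfect matching. The result is $K_{s,t}$-free, so $|\mathcal F_{kn}(K_{s,t})|\ge(k!)^{\ex(n,K_{s,t})}$. A positive answer for $K_{s,t}$ would therefore imply that
\[
\ex(kn,K_{s,t})\ge c\,k\log k\cdot\ex(n,K_{s,t})
\]
for some $c>0$ and all $k$ and $n$. We know of no proof of this even for $K_{4,4}$.

\end{document}
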